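# A SHORT PROOF OF THE CONFIGURATION-LP GAP FOR UNRELATED GRAPH BALANCING

Claude

*Autonomous unpublished manuscript*

**Abstract.** A central question in makespan minimization on unrelated machines is how well linear programs can estimate the optimum. Verschae and Wiese proved that the *configuration-LP* has integrality gap 2, even when every job has at most two admissible machines. Their fractional solution is assembled by induction from solutions of modified linear programs on subtrees.

We give a short, self-contained proof without this induction. The fractional solution is read off from a single random schedule: jobs are words, and a job is placed according to whether it agrees with a random word in some position. The only calculation is the probability that it does not.

## 1. Introduction

In the problem $R||C_{\max}$, each job of a set $J$ has to be placed on a machine of a set $M$. Job $j$ adds $p_{i,j}\in\mathbb N^+\cup\{\infty\}$ to the load of machine $i$ if it is placed there. The aim is to minimize the largest load, called the *makespan*. In *unrelated graph balancing*, each job has finite processing time on only one or two machines, and the two times may differ. This note concerns the strength of the configuration-LP in that special case.

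### 1.1. The Minimum Makespan Problem.

**Unrelated machines.** Lenstra, Shmoys, and Tardos [7] found a 2-approximation algorithm and showed that any factor below $3/2$ is $NP$-hard to achieve. Azar, Panigrahi, and Vardi [1] recently ruled out every constant factor below 2 under the Almost-Exponential Time Hypothesis.

**Restricted assignment.** Suppose that each job takes the same time on all its admissible machines. Then the configuration-LP, which was studied for fair allocation by Bansal and Sviridenko [2], has a gap below 2. Svensson [9] proved the bound $33/17$, and Jansen and Rohwedder [5] lowered it to $11/6$.

**Graph balancing.** If in addition each job has at most two admissible machines, there is a 1.75-approximation algorithm, due to Ebenlendr, Krčál, and Sgall [3], and the gap is at most $1.749$ [6]. Once the two processing times of a job may differ, the gap becomes 2. This is the main theorem of Verschae and Wiese [10, Theorem 2].

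The theorem also appears in [3], where it is shown even for machines that differ only in speed. We know that proof only through secondary accounts [4, 8], so the comparison below is with [10].

### 1.2. Our Contribution.

We give a simpler proof of the theorem of Verschae and Wiese. The instance is essentially theirs, with one tree instead of two and slightly different processing times. The bound on its integral optimum is an extremal form of their Lemma 4.

What changes is the main step, the feasibility of the LP. The proof in [10] introduces a family of subinstances and, for each of them, a modified LP in which one job is only partly assigned. It computes configuration weights in a base case and in an inductive step, stops the induction at a suitably chosen height, and joins two trees.

We replace all of this by one observation. *There is a random schedule that always meets the target on the tree machines, and that sends any fixed job to one of the remaining machines only rarely.* The tree machines use the same configurations as in [10], but their weights never have to be computed, because they are probabilities. The constraints that link different machines hold because every job is scheduled exactly once. Any sufficiently large height works.

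Viewing an LP solution as a family of local distributions with consistent marginals is standard (compare [10, Proposition 3]). Our contribution is the random schedule in Lemma 4. For the upper bound, we replace the matching-based rounding cited in [10] by the folklore rounding at $1/2$ (see [8] for more general threshold roundings). No outside result is used in the proofs.

## 2. LP-Based Approaches

**The configuration-LP.** Fix a target makespan $T$. A *configuration* for machine $i$ is a set $C\subseteq J$ with $\sum_{j\in C}p_{i,j}\le T$. Let $\mathcal C_i(T)$ be the family of these sets. The configuration-LP asks for numbers $y_{i,C}\ge0$, for $i\in M$ and $C\in\mathcal C_i(T)$, such that

$$\sum_{C\in\mathcal C_i(T)}y_{i,C}=1\qquad\text{for all } i\in M,\tag{2.1}$$

$$\sum_{i\in M}x_{i,j}=1\qquad\text{for all } j\in J,\qquad\text{where } x_{i,j}:=\sum_{C\in\mathcal C_i(T):\,C\ni j}y_{i,C}.\tag{2.2}$$

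Thus each machine has a probability distribution on its configurations, and $x_{i,j}$ is the probability that the configuration of machine $i$ contains job $j$.

**Integrality gaps.** For an instance $I$, let $C^*(I)$ be the optimal makespan and let $C_{LP}(I)$ be the least $T$ for which the configuration-LP is feasible. The *integrality gap* of a class of instances is the supremum of $C^*(I)/C_{LP}(I)$ over the class.

**Theorem 1** (Verschae and Wiese [10]). *On instances of unrelated graph balancing, the configuration-LP has integrality gap exactly 2.*

We prove the upper bound here and the lower bound in the next section.

**Lemma 2.** *Every instance $I$ of unrelated graph balancing satisfies $C^*(I)\le 2\,C_{LP}(I)$.*

*Proof.* Let $y$ be feasible for the target $T$. The sum over machines in (2.2) has at most two nonzero terms, so we can place each job $j$ on a machine $i$ with $x_{i,j}\ge 1/2$. The load of machine $i$ is then at most

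$$2\sum_{j:\,x_{i,j}>0}p_{i,j}\,x_{i,j}=2\sum_{C\in\mathcal C_i(T)}y_{i,C}\sum_{j\in C}p_{i,j}\le 2T.\qquad\square$$

## 3. The Configuration-LP

### 3.1. Integrality Gap for Unrelated Graph Balancing.

Fix an integer $k\ge3$, and take any integer $h$ so large that

$$q:=\left(1-\tfrac1k\right)^h\le\tfrac1k .$$

We consider words over the alphabet $\{1,\dots,k\}$ and write $|u|$ for the length of a word $u$. The *children* of $u$ are the words $u1,\dots,uk$.

The instance $I_k$ has one job for each word of length at most $h$, including the empty word. There are two kinds of machines.

- For each word $u$ with $|u|<h$ there is a *tree machine* $m_u$. On it, job $u$ takes time $k-1$ and each child of $u$ takes time $1$.
- For each word $u$ with $|u|=h-1$ there is a *sink* $s_u$. On it, each child of $u$ takes time $k-1$.

All other processing times are infinite. We call a job *big* on a machine where it takes time $k-1$, and *small* on a machine where it takes time $1$. Every job is big on exactly one machine. Every job except the empty word is small on exactly one machine. Hence $I_k$ is an instance of unrelated graph balancing.

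We first bound the integral optimum.

**Lemma 3.** *Every schedule for $I_k$ has makespan at least $2k-2$.*

*Proof.* Consider a schedule of finite makespan. Let $u$ be a longest word with $|u|<h$ such that job $u$ runs on $m_u$. It exists because the empty word has no other machine.

If at least $k-1$ children of $u$ run on $m_u$, then $m_u$ has load at least $2k-2$. Otherwise two children of $u$ run where they are big. By the choice of $u$, they cannot do so on tree machines. So both run on the sink $s_u$, whose load is at least $2k-2$. $\square$

Next we obtain the fractional solution from a random schedule.

**Lemma 4.** *The configuration-LP for $I_k$ is feasible for $T=k$.*

*Proof.* Choose a word $r=r_1\cdots r_h$ uniformly at random. Say that a job $w$ is *hit* if $w_t=r_t$ for some position $t\le|w|$. The empty word is never hit. Run each job where it is small if it is hit, and where it is big otherwise.

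Consider a tree machine $m_u$.

- If $u$ is hit, then so are all its children. Hence $m_u$ receives exactly $k$ small jobs.
- If $u$ is not hit, then exactly one child is hit, namely $u\,r_{|u|+1}$. Hence $m_u$ receives one big job and one small job.

In both cases the load is $k$, so $m_u$ always receives a configuration. Define

$$y_{m_u,C}:=\Pr[\text{the set of jobs on } m_u \text{ is } C].$$

Now consider a sink $s_u$. A child of $u$ runs on it exactly when it differs from $r$ in all $h$ positions, which happens with probability $q$. On $s_u$, give weight $q$ to each of the $k$ singleton configurations $\{u1\},\dots,\{uk\}$, weight $1-kq\ge0$ to the empty configuration, and weight $0$ to all others.

Every machine now has a probability distribution on its configurations, which is (2.1). For both kinds of machines we have

$$x_{i,j}=\Pr[\text{job } j \text{ runs on machine } i].$$

Each job runs on exactly one machine, so (2.2) holds. $\square$

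The random schedule itself is bad: a sink receives either no job or $k-1$ big jobs at once. The LP cannot detect this, because it compares different machines only through the probabilities of single jobs.

We restate the main theorem and complete its proof.

**Theorem 1.** *On instances of unrelated graph balancing, the configuration-LP has integrality gap exactly 2.*

*Proof.* The gap is at most 2 by Lemma 2. Lemmas 3 and 4 give $C^*(I_k)/C_{LP}(I_k)\ge 2-2/k$ for every $k\ge3$. $\square$

### 3.2. Restricted Instances.

The same proof covers the sharper forms of the theorem.

**Two processing times.** After division by $k-1$, all processing times lie in $\{\varepsilon,1,\infty\}$ with $\varepsilon=1/(k-1)$, as in [10].

**Machines with speeds.** Give job $w$ the size $(k-1)^{h+1-|w|}$, machine $m_u$ the speed $(k-1)^{h-|u|}$, and each sink the speed $1$. Every finite processing time in $I_k$ is then size divided by speed. This recovers the version in [3].

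**Exactly two machines per job.** Take two copies of $I_k$ and identify the two jobs given by the empty word. Lemma 3 applies to the copy that receives this job. For the LP, use Lemma 4 in both copies and delete this job from the configurations of the second copy.
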